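\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\begin{center}
{\LARGE Linearized Boltzmann Collision Operator for Hard Convex Molecules: Spectral Gap and Stability of Maxwellians}\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\textbf{Abstract:} {\small For hard spheres, the linearized collision operator has a spectral gap and Maxwellians are exponentially stable. We extend these results to the Boltzmann--Curtiss equation for rotating hard convex bodies in three dimensions, and to its average over the free rotation. No smoothness of the body is assumed. The measurable collision invariants are determined for every convex body. Coercivity is proved for all bodies that are not solids of revolution, and for all nonspherical linear molecules. For these molecules, at small volume fraction, small perturbations of a Maxwellian on the torus give global solutions that decay exponentially, uniformly in the volume fraction. For space homogeneous perturbations the exact stability threshold is found. It is the spinodal of Onsager's excluded volume theory.}

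\textbf{Keywords:} {\small Boltzmann--Curtiss equation, Polyatomic gases, Convex bodies, Hilbert--Schmidt integral operator, Hypocoercivity}

\textbf{MSC Classification:} {\small 82C40, 35Q20, 76P05, 47G10, 52A15}

\section{Introduction}

Close to equilibrium, a rarefied gas is governed by the linearized collision operator. For hard spheres this operator differs from the collision frequency by a compact operator \cite{Grad}. This yields a spectral gap and, in turn, global solutions near a Maxwellian \cite{Ukai}. For polyatomic gases, compactness \cite{Be,BST,BBCG} and global stability \cite{DL,KS,AL} are now known for models in which an internal energy is redistributed according to a prescribed cross section. In the mechanical model of a polyatomic gas, the molecule is instead a rotating convex rigid body. Its Boltzmann equation goes back to Curtiss \cite{Cu,CD}, see also \cite{AEFM}, and has recently been used in the kinetic theory of ordered fluids \cite{FRZ,CFMZ}. In a dilute gas the distribution is usually averaged over the fast free rotation, cf.\ \cite{KA}. The extension of the mathematical theory from spheres to such bodies was taken up by Saint-Raymond and Wilkinson \cite{SW}, who found the collision invariants for a class of strictly convex planar particles. Wilkinson \cite{Wi} treated $C^1$ invariants for further planar particles and scattering laws, and indicated the form of the invariants in three dimensions under technical assumptions on the body. To our knowledge, neither a spectral gap nor global stability has been proved for any nonspherical body. We prove both here.

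Our starting point is the method of Bernhoff \cite{Be}, which builds on Kogan \cite{Kogan}. The collision operator is written with a transition probability, the variables are renamed so that the unknown always has the same argument, and the Dirac measures are integrated out to expose a Hilbert--Schmidt kernel. Rigid bodies present three new difficulties. First, an impact does not change orientations, so the classical integral part of the operator is not compact. We apply the method only to the terms that couple the two molecules, and bound the remaining terms from below. Second, the resulting kernel is singular at contacts where the two effective masses agree. These contacts turn out to be dispensable. Third, inverse collisions need not exist, cf.\ \cite{CL}, and the linearized operator need be neither symmetric nor nonnegative. The defect is identified as a derivative of the excluded volume.

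Coercivity gives the Fredholm property of the averaged operator. Combined with Onsager's free energy \cite{On} and two hypocoercive corrections, it also gives nonlinear stability, convergence to the averaged equation, and the exact threshold of instability in the space homogeneous case.

Section \ref{S2} describes the model and the linearized operator, and Section \ref{S3} states the results. The collision invariants are classified in Section \ref{S4}. Compactness and coercivity are established in Section \ref{S5}, and the evolution problem is treated in Section \ref{S6}.

\section{Kinetic model}\label{S2}

Let $\B\subset\R^3$ be a compact convex set with interior points. It carries unit mass, with center of mass at the origin and inertia tensor $J=\operatorname{diag}(J_1,J_2,J_3)>0$. A molecule is a copy of $\varepsilon\B$, with position $x\in\mathbb T^3=(\R/2\pi\mathbb Z)^3$, orientation $R\in SO(3)$, velocity $v$, and angular velocity $\varepsilon^{-1}J^{-1/2}w$ in the body frame. The mean number density is $\varepsilon^{-2}$, so $\varepsilon$ is proportional to the volume fraction. The number $\delta$ of rotational degrees of freedom takes two values.
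\begin{itemize}
\item $\delta=3$: $\B$ and $J$ are arbitrary, and $w\in\R^3$.
\item $\delta=2$ (linear molecules): $\B$ is invariant under rotations about the third axis, $J_1=J_2$, and $w_3=0$. Free motion and collisions preserve the last condition, and we regard $w$ as a vector in $\R^2$.
\end{itemize}
Put $z=(R^Tv,w)\in Z=\R^{3+\delta}$. The energy is $|z|^2/2$, and $dR\,dz=dR\,dv\,dw$, where $dR$ is normalized Haar measure. In the variables $(v,R,w)$, Euler's equations of free rotation define the vector field
\begin{equation}\label{X}
X=\sum_{i=1}^{\delta}w_iY_i+(J_1J_2J_3)^{-1/2}\sum_{\rm cyclic}(J_2-J_3)w_2w_3\,\partial_{w_1}.
\end{equation}
Here $J_i^{1/2}Y_i$ is the left invariant field on $SO(3)$ that rotates the body about its $i$th axis, and the second sum is absent if $\delta=2$. The flow of $X$ preserves $v$, $|z|$, and $dR\,dz$.

The Boltzmann--Curtiss equation for $f=f(t,x,R,z)\geq0$ is
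\begin{equation}\label{BE}
\partial_tf+v\cdot\nabla_xf+\varepsilon^{-1}Xf=Q(f,f).
\end{equation}
Let $\Pi$ be the long time average along the flow of $X$, that is, the orthogonal projection onto the invariant functions. By the case $\varepsilon=0$ we mean the averaged equation
\begin{equation}\label{BE0}
\partial_tf+v\cdot\nabla_xf=\Pi Q(f,f),\qquad f=\Pi f.
\end{equation}
Throughout, $c$ and $C$ are positive constants that depend only on the molecule, unless stated otherwise.

\subsection{Collision operator}

We use three facts on convex bodies from \cite[Sects.\ 2.2, 2.3, 4.2]{Sch}.
\begin{itemize}
\item[(F1)] Almost every boundary point $r$, for the area measure $\sigma$, has a unique outer unit normal $u(r)$. Almost every $u\in\mathbb S^2$ is normal at a unique point $r(u)$, which is the gradient of the support function.
\item[(F2)] For almost every relative rotation, two convex bodies contain no parallel segments lying in parallel supporting planes.
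\item[(F3)] The image of $\sigma$ under $r\mapsto(r,u(r))$ depends weakly continuously on the body, in the Hausdorff metric.
\end{itemize}
For $r\in\partial\B$ and an outer unit normal $u$ at $r$, let
\[
e=e(r,u)=\bigl(u,J^{-1/2}(r\times u)\bigr)\in Z,\qquad 1\leq|e|\leq C.
\]
If $z=(p,w)$, then $z\cdot e$ is the normal component at $r$ of the rigid velocity field $y\mapsto p+J^{-1/2}w\times y$. Let $Z_0$ be the set of those $z\in Z$ for which the flow of this field maps $\B$ onto itself.

\begin{lemma}\label{LZ}
If $z\in Z_0$, then $z\cdot e(r,u)=0$ for all $(r,u)$. Conversely, if $z\cdot e(r,u(r))=0$ for $\sigma$-a.e.\ $r$, then $z\in Z_0$.
\end{lemma}

\begin{proof}
If the orbit $r(t)$ of $r$ stays in $\B$, then $u\cdot r(t)$ is maximal at $t=0$. Conversely, the field is divergence free. If it is tangent to $\partial\B$ a.e., it annihilates $\mathbf 1_{\B}$ in the sense of distributions.
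\end{proof}

We call the molecule \emph{nondegenerate} if $Z_0=\{0\}$. A nontrivial one-parameter group of motions preserving $\B$ consists of the rotations about an axis, and a convex body with two such axes is a ball. So nondegeneracy means that $\B$ \emph{is not a solid of revolution} if $\delta=3$, and that $\B$ \emph{is not a ball} if $\delta=2$. Polyhedra and triaxial ellipsoids are examples of the first kind. Spheroids and spherocylinders are examples of the second.

The bodies $R\B$ and $y+R_*\B$ touch when $y\in\partial(R\B-R_*\B)$. If $n$ is an outer normal at $y$, then $y=Rr-R_*r_*$, where $u=R^Tn$ and $u_*=-R_*^Tn$ are normal to $\B$ at $r$ and $r_*$. By (F2), the points $r,r_*$ are unique for a.e.\ $(R,R_*)$. Let $\mu_{R,R_*}$ be the image of the area measure of $\partial(R\B-R_*\B)$ under $y\mapsto(r,r_*,n)$, and let $d\mu=d\mu_{R,R_*}dR\,dR_*$. The masses of the $\mu_{R,R_*}$ are uniformly bounded, and $\mu$ is invariant under exchange of the molecules.

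With $e_*=e(r_*,u_*)$, the contact points approach each other with speed $g$, and a frictionless elastic impact is the reflection
\begin{equation}\label{coll}
z'=z-je,\quad z_*'=z_*-je_*,\qquad g=z\cdot e+z_*\cdot e_*,\quad j=\frac{2g}{|e|^2+|e_*|^2}.
\end{equation}
It changes $g$ into $-g$. Write $f_*=f(R_*,z_*)$, $f'=f(R,z')$, $f_*'=f(R_*,z_*')$, and $g_\pm=\max(\pm g,0)$. Molecules are lost at approaching contacts and gained at receding ones, so
\begin{equation}\label{Q}
Q(f,f)=\int\bigl(g_-f'f_*'-g_+ff_*\bigr)\,d\mu_{R,R_*}\,dR_*\,dz_*.
\end{equation}
As is customary for this model, correlations between repeated impacts of the same pair (chattering) are not included.

It is useful to reduce (\ref{coll}) to two variables. Let $\hat e=e/|e|$, $\hat e_*=e_*/|e_*|$, $s=z\cdot\hat e$, $s_*=z_*\cdot\hat e_*$, and $(|e|,|e_*|)=\ell(\cos\theta,\sin\theta)$. The components of $z$ and $z_*$ orthogonal to $e$ and $e_*$ are unchanged, while
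\begin{equation}\label{ss}
\begin{gathered}
s'=-s\cos2\theta-s_*\sin2\theta,\qquad s_*'=-s\sin2\theta+s_*\cos2\theta,\\
g=\ell(s\cos\theta+s_*\sin\theta),\qquad |g|=\frac{\ell^2}{2|e|}|s-s'|\geq|s-s'|,\qquad\sin2\theta\geq c.
\end{gathered}
\end{equation}

Let $V(R,R_*)$ be the volume of $R\B-R_*\B$, the \emph{excluded volume}. It is symmetric and Lipschitz, and $\int V\,dR_*$ is constant. Let $\mu^0$ be the measure on contacts obtained from $d\sigma(r)\,dR\,dR_*$ by setting $n=Ru(r)$ and $r_*=r(-R_*^Tn)$.

\begin{lemma}\label{Lmu}
We have $\mu\geq\mu^0$. Moreover, for a.e.\ $(R,R_*)$,
\begin{equation}\label{flux}
\int g\,d\mu_{R,R_*}=XV+X_*V,
\end{equation}
where $X_*$ acts on the starred variables.
\end{lemma}

\begin{proof}
Suppose first that $\B$ is smooth with positive curvature. Let $A_1(n)$ and $A_2(n)$ be the positive matrices of radii of curvature of $R\B$ and $-R_*\B$. For fixed $(R,R_*)$, the measures $\mu$ and $\mu^0$ are $\det(A_1+A_2)\,dn$ and $\det A_1\,dn$, which proves the inequality. When the first body turns with angular velocity $\Omega$ in its own frame, the support function of $R\B-R_*\B$ changes at the rate $\Omega\cdot(r\times u)$. The first variation of volume gives
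\[
Y_iV=J_i^{-1/2}\int(r\times u)_i\,d\mu_{R,R_*},
\]
and likewise for $R_*$. Since $\int n\,d\mu_{R,R_*}=0$, this is (\ref{flux}).

In general, approximate $\B$ by such bodies. Fix $(R,R_*)$ such that (F2) applies and $r(-R_*^TRu(r))$ is unique for $\sigma$-a.e.\ $r$. By (F1) and Fubini's theorem, almost every pair qualifies. Weak limit points of the two sequences of measures are carried by contacts of $\B$. By (F3), their images under $(r,r_*,n)\mapsto(y,n)$ and $(r,r_*,n)\mapsto(r,u)$, respectively, are the lifted area measures of $R\B-R_*\B$ and $\B$. By the choice of $(R,R_*)$, these images determine the limits, which are therefore $\mu_{R,R_*}$ and $\mu^0_{R,R_*}$. The inequality passes to the limit. So does the formula for $Y_iV$, in the sense of distributions, by dominated convergence.
\end{proof}

\subsection{Collision invariants and Maxwellian distributions}

Let $M=(2\pi)^{-(3+\delta)/2}e^{-|z|^2/2}$. The measure $dA=MM_*\,dz\,dz_*\,d\mu$ is invariant under the reflection (\ref{coll}) and under exchange of the molecules. For a function $\psi(R,z)$, write
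\[
[\psi]=\psi+\psi_*-\psi'-\psi_*'.
\]

\begin{definition}
A measurable function $\psi$ is a collision invariant if $[\psi]=0$ a.e.\ with respect to $dA$.
\end{definition}

Let $z_0$ be the orthogonal projection of $z$ onto $Z_0$. By (\ref{coll}) and Lemma \ref{LZ}, the components of $v$, the function $|z|^2$, and all functions of $(R,z_0)$ are collision invariants. Since $\int XV\,dR_*=0$ and $\int X_*V\,M_*\,dz_*=0$, identity (\ref{flux}) gives $Q(M,M)=0$. Thus $M$ is a stationary solution of (\ref{BE}) and (\ref{BE0}).

\subsection{Linearized collision operator}

Let $\hh$ be the complex space $L^2(M\,dR\,dz)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $\hh_\pm$ be the spaces with norms $\|h\|_\pm=\|(1+|z|)^{\pm1/2}h\|$. For $f=M(1+h)$, equation (\ref{BE}) becomes
\begin{equation}\label{LBE}
\partial_th+v\cdot\nabla_xh+\varepsilon^{-1}Xh+\LL h=\Gamma(h,h),
\end{equation}
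where
\[
(\Gamma(h_1,h_2),\psi)=-\frac12\int g_+h_1h_{2*}\overline{[\psi]}\,dA,\qquad
(\LL h,\psi)=\frac12\int g_+(h+h_*)\overline{[\psi]}\,dA.
\]
Both expressions vanish if $\psi$ is a collision invariant, and $\LL h=-2\Gamma(1,h)$. Since $|g|\leq C(|z|+|z_*|)$, the Cauchy--Schwarz inequality for the invariant measure $|g|\,dA$ gives
\begin{equation}\label{Gam}
\|\Gamma(h_1,h_2)\|_-\leq C\bigl(\|h_1\|_+\|h_2\|+\|h_1\|\|h_2\|_+\bigr),\qquad\|\LL h\|_-\leq C\|h\|_+.
\end{equation}

We need three orthogonal projections in $\hh$:
\begin{itemize}
\item $P_0h=\int hM\,dz$, onto the functions of $R$;
\item $\PP$, onto the span of $1,v_1,v_2,v_3,|z|^2$;
\item $P$, onto the sum of these two spaces.
\end{itemize}
They are bounded from $\hh$ to $\hh_+$, and their ranges consist of functions that are even in $w$. Put $h^\perp=h-Ph$, and
\[
D(h)=\frac18\int|g|\,|[h]|^2\,dA,\qquad\VV h=\int V(R,R_*)(P_0h)(R_*)\,dR_*,\qquad G=X\VV.
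\]
The operator $\VV$ is compact and self-adjoint. The operator $G$ is Hilbert--Schmidt, $G=GP$, and $Gh$ is odd in $w$.

\begin{proposition}\label{P1}
For $h\in\hh_+$,
\[
\re(\LL h,h)=D(h)+\re(Gh,h),\qquad\LL Ph=Gh.
\]
If $h=\Pi h$, then $(Gh,h)=0$.
\end{proposition}

\begin{proof}
Put $H=h+h_*$ and $\Psi=\psi+\psi_*$. By (\ref{flux}) and exchange of the molecules,
\[
\frac12\int gH\overline\Psi\,dA=\int(XV)H\overline\Psi\,MM_*\,dz\,dz_*\,dR\,dR_*=(Gh,\psi)+(h,G\psi).
\]
Here the terms with $h\overline\psi$ and $h_*\overline\psi_*$ vanish on integration in $R_*$ and in $z$, respectively. Next,
\[
\re(\LL h,h)=\frac14\int g_+\bigl(|H-H'|^2+|H|^2-|H'|^2\bigr)dA=D(h)+\frac14\int g|H|^2dA,
\]
which proves the first identity. If $h=Ph$, then $H'=H$, so $(\LL h,\psi)=\frac12\int gH\overline\Psi\,dA$, and $(h,G\psi)=0$ by parity. Finally, $X$ is skew-adjoint, so its range is orthogonal to the invariant functions.
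\end{proof}

\section{Main results}\label{S3}

\begin{theorem}\label{T1}
For every molecule of Section \ref{S2}, the real collision invariants are exactly the functions that are a.e.\ of the form
\[
\alpha(R,z_0)+b\cdot v+c_0|z|^2,
\]
with $\alpha$ measurable, $b\in\R^3$, and $c_0\in\R$.
\end{theorem}

\begin{theorem}\label{T2}
For a nondegenerate molecule there is $\lambda>0$ such that
\begin{align}
D(h)&\geq\lambda\|h-Ph\|_+^2&&\text{for all }h\in\hh_+,\label{gap}\\
\re(\LL h,h)&\geq\lambda\|h-\PP h\|_+^2&&\text{for all }h\in\Pi\hh_+.\label{gap0}
\end{align}
\end{theorem}

These theorems are proved in Sections \ref{S4} and \ref{S5}. The constant $\lambda$ comes from a compactness argument and is not explicit.

\begin{corollary}
For a nondegenerate molecule, $\Pi\LL:\Pi\hh_+\to\Pi\hh_-$ is a Fredholm operator of index zero. Its kernel is spanned by $1,v_1,v_2,v_3,|z|^2$, and its range is the annihilator of these functions.
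\end{corollary}

\begin{proof}
By Proposition \ref{P1}, $\LL\PP=G\PP=0$, and the five functions annihilate the range of $\LL$. Apply the Lax--Milgram lemma on $\Pi\hh_+\cap\ker\PP$, using (\ref{Gam}) and (\ref{gap0}).
\end{proof}

\begin{remark}
On functions of $R$ alone, $\LL$ equals the compact operator $G$. Hence the difference between $\LL$ and the collision frequency is not compact on $\hh$, and Grad's argument cannot give (\ref{gap}).
\end{remark}

\begin{remark}\label{Rtop}
Nondegeneracy cannot simply be dropped from (\ref{gap0}). Let $\delta=3$, $J_1=J_2$, and let $\B$ be a nonspherical solid of revolution about the third axis. The function $h_N=\mathbf 1_{[N,N+1]}(w_3)(RJ^{1/2}w)_1$ is invariant under free rotation. Its term containing the factor $w_3$ is a collision invariant, and $g$ does not depend on $w_3$. Therefore $D(h_N)\leq CN^{-2}\|h_N\|^2$. By Theorem \ref{T1}, the collision invariants in $\Pi\hh$ have the form $\alpha(w_3)+b\cdot v+c_0|z|^2$, and $h_N$ is orthogonal to all of them. So spinning symmetric tops have no gap. We do not settle the question for the other degenerate molecules, such as loaded spheres.
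\end{remark}

Let $\HH=H^2(\mathbb T^3;\hh)$ and $\HH_\pm=H^2(\mathbb T^3;\hh_\pm)$. A \emph{solution} is a real function $f=M(1+h)$, with $h$ continuous in time with values in $\HH$ and locally square integrable with values in $\HH_+$, that satisfies the equation integrated along the free motion. A datum $h_0\in\HH$ is \emph{admissible} if $1+h_0\geq0$ and $\int\PP h_0\,dx=0$. The last condition fixes the total mass, momentum, and energy. If $\varepsilon=0$ we also require $h_0=\Pi h_0$.

\begin{theorem}\label{T3}
For a nondegenerate molecule there are $\varepsilon_0,\eta_0,\lambda_0,C>0$ with the following property. For every $\varepsilon\in[0,\varepsilon_0]$ and every admissible $h_0$ with $\|h_0\|_{\HH}\leq\eta_0$, equation (\ref{BE}), or (\ref{BE0}) if $\varepsilon=0$, has a unique global solution $M(1+h^\varepsilon)$ with $h^\varepsilon(0)=h_0$. The solution is nonnegative, and
\[
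\|h^\varepsilon(t)\|_{\HH}\leq Ce^{-\lambda_0t}\|h_0\|_{\HH}.
\]
If $h_0=\Pi h_0$, then $\sup_{t\geq0}\|h^\varepsilon(t)-h^0(t)\|_{\HH}\to0$ as $\varepsilon\to0$.
\end{theorem}

The Hessian of Onsager's free energy $\int f\log f+\frac\varepsilon2\iint Vff_*$ at $M$ is $1+\varepsilon\VV$. Its spinodal is
\[
\varepsilon_c=\sup\{\varepsilon>0:1+\varepsilon\VV\geq0\}\in(0,\infty].
\]

\begin{theorem}\label{T4}
Consider solutions of (\ref{BE}) that do not depend on $x$, for a nondegenerate molecule.

(i) If $0<\varepsilon<\varepsilon_c$, the existence, uniqueness, positivity, and decay statements of Theorem \ref{T3} hold, with constants depending on $\varepsilon$.

(ii) Let $\varepsilon>\varepsilon_c$ lie outside the discrete set where $1+\varepsilon\VV$ is not invertible. Then there are $\eta_1>0$ and arbitrarily small admissible data whose solutions reach $\|h(t)\|=\eta_1$ in finite time.
\end{theorem}

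Both theorems are proved in Section \ref{S6}.

\begin{corollary}
If $\B$ is centrally symmetric and not a ball, then $\varepsilon_c<\infty$. In particular, an upper bound on $\varepsilon$ is necessary in Theorem \ref{T3}.
\end{corollary}

\begin{proof}
By the Brunn--Minkowski inequality and its equality case, $V(R,R_*)\geq8|\B|=V(R,R)$, with strict inequality for some pair. Such a continuous kernel is not positive semidefinite.
\end{proof}

\begin{remark}
The equation is sometimes written with a common weight for gain and loss, cf.\ \cite{FRZ}. If $g_\pm$ are both replaced by $|g|/2$ in (\ref{Q}), all proofs below apply with $\VV=G=0$, and any $\varepsilon_0$ is allowed in Theorem \ref{T3}.
\end{remark}

\section{Collision invariants}\label{S4}

Here we prove Theorem \ref{T1}. We have seen that the listed functions are invariants. Let $\psi$ be a real invariant. By Lemma \ref{Lmu}, $[\psi]=0$ for $\mu^0$-a.e.\ contact and a.e.\ $(z,z_*)$.

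\medskip\noindent\textbf{I. Reduction to polynomials.}
Fix $R$ outside a null set, and write $\varphi=\psi(R,\cdot)$ and $\Delta_a\varphi=\varphi(\cdot+a)-\varphi$. For $\sigma$-a.e.\ $r$ there is a contact with $e=e(r,u(r))$ at which $[\psi]=0$ for a.e.\ $(z,z_*)$. By (\ref{ss}), we may use $(s,s')$ as coordinates in place of $(s,s_*)$. Fix a typical value of $s'$ and of the component of $z_*$ orthogonal to $e_*$. Then, for a.e.\ $s$ and $\zeta\perp e$, the difference $\varphi(\zeta+s\hat e)-\varphi(\zeta+s'\hat e)$ depends only on $s$. Hence, for every $t\in\R$,
\begin{equation}\label{ridge}
\Delta_{te}\varphi\text{ is a.e.\ a function of }z\cdot e.
\end{equation}
Let $e_1,e_2$ be two such vectors that are not parallel. Then $\Delta_{t_1e_1}\Delta_{t_2e_2}\varphi$ is a function of $z\cdot e_1$ and also a function of $z\cdot e_2$. It is therefore constant a.e.

The vector $e(r,u)$ determines the line $r+\R u$, so at most two boundary points give vectors parallel to a given one. By Lemma \ref{LZ}, every set of boundary points of full area gives vectors spanning $Z_0^\perp$. We can thus choose two bases of $Z_0^\perp$ satisfying (\ref{ridge}), with no vector of the first parallel to a vector of the second. Since $\Delta_{a+a'}\varphi=\Delta_a\varphi+(\Delta_{a'}\varphi)(\cdot+a)$, it follows that $\Delta_a\Delta_{a'}\varphi$ is constant a.e.\ for all $a,a'\in Z_0^\perp$. By (\ref{ridge}), it vanishes for $a\in Z_0^\perp$ and $a'\in Z_0$.

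This constant is symmetric and additive in $a$ and $a'$. It is also continuous, because translations are continuous for local convergence in measure. So it equals $a\cdot Ha'$, for a symmetric matrix $H$ that vanishes on $Z_0$. The first differences of $\varphi-\frac12z\cdot Hz$ along $Z_0^\perp$ are then constants, which are linear in the increment for the same reason. Thus
\[
\psi=\alpha(R,z_0)+\beta(R)\cdot z+\tfrac12z\cdot H(R)z\quad\text{a.e.}
\]
The coefficients are measurable in $R$, being given by differences of $\psi$.

\medskip\noindent\textbf{II. Dependence on the orientation.}
Insert this expression in $[\psi]=0$ and divide by $j$:
\[
e\cdot(\beta+Hz)+e_*\cdot(\beta_*+H_*z_*)=\kappa\,(z\cdot e+z_*\cdot e_*),\qquad\kappa=\frac{e\cdot He+e_*\cdot H_*e_*}{\ell^2}.
\]
Comparing coefficients, we get $\mu^0$-a.e.
\begin{equation}\label{coef}
He=\kappa e,\qquad H_*e_*=\kappa e_*,\qquad-\beta\cdot e=\beta_*\cdot e_*.
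\end{equation}

Consider any identity $\Phi(R,r)=\Psi(R_*,u_*)$ valid $\mu^0$-a.e., where all functions $\Psi(R_*,\cdot)$ belong to one finite dimensional space $U\subset L^2(\mathbb S^2)$. Under $\mu^0$, the vector $n=Ru(r)$ is uniformly distributed, and $R_*$ is independent of $(R,r)$. So, for a.e.\ $n$, the function $R_*\mapsto\Psi(R_*,-R_*^Tn)$ is a.e.\ equal to a constant $F(-n)$. This means that
\[
\Psi(R_*,u)=F(R_*u),\qquad\Phi(R,r)=F(-Ru(r))\quad\text{a.e.}
\]
Almost all rotations of $F$ lie in $U$, and then all of them do, by continuity. Their span is rotation invariant. It is therefore a finite sum of full spaces of spherical harmonics, contained in $U$.

Apply this first to $\kappa=(u,0)\cdot He=(u_*,0)\cdot H_*e_*$. Then $F$ is continuous. For a typical fixed $R_*$, its values are eigenvalues of $H(R_*)$. So $F$ is a constant $2c_0$, and by (\ref{coef}) and Lemma \ref{LZ}, $H(R)=2c_0$ on $Z_0^\perp$.

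Apply it next to the last identity in (\ref{coef}). Now $U$ is spanned by the components of $u$ and of $r(u)\times u$. The latter are derivatives of the support function along rotations, so they have mean zero. This excludes harmonics of degree $0$. Modulo the harmonics of degree $1$, the space $U$ has dimension at most $3$, which excludes all degrees $l\geq2$. Hence $F(n)=b\cdot n$ and $\beta(R)\cdot e=b\cdot Ru$. By Lemma \ref{LZ}, $\beta(R)-(R^Tb,0)\in Z_0$. Absorbing the terms that depend only on $(R,z_0)$ into $\alpha$ completes the proof of Theorem \ref{T1}.

\section{Compactness and coercivity}\label{S5}

We turn to Theorem \ref{T2}. From now on the molecule is nondegenerate.

Let $\gamma$ be the standard Gaussian density on $\R$. Two standard Gaussian variables with correlation $\rho$ have the joint density $m_\rho(s,t)\gamma(s)\gamma(t)$, where
\[
m_\rho(s,t)=\frac{1}{\sqrt{1-\rho^2}\,\gamma(t)}\,\gamma\Bigl(\frac{t-\rho s}{\sqrt{1-\rho^2}}\Bigr)
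\]
is Mehler's kernel. A computation gives
\[
m_\rho^2\,\gamma(s)\gamma(t)=\frac1{2\pi(1-\rho^2)}\exp\Bigl(-\frac{(1+\rho^2)(s^2+t^2)-4\rho st}{2(1-\rho^2)}\Bigr).
\]
The numerator in the exponent is at least $(1-|\rho|)^2(s^2+t^2)$. Hence
\begin{equation}\label{meh}
\iint(s^2+t^2)\,m_\rho^2\,\gamma(s)\gamma(t)\,ds\,dt\leq C(\rho_0)\qquad\text{for }|\rho|\leq\rho_0<1.
\end{equation}

\noindent\textbf{I. Selection of contacts.}
Consider $|e(r(u),u)|^2-1=|J^{-1/2}(r(u)\times u)|^2$. This function does not vanish a.e., since otherwise the support function would be constant on $\mathbb S^2$. Let $r_0$ be a point of $\B$ farthest from the origin. It is the only point with normal $r_0/|r_0|$, so the function tends to zero as $u\to r_0/|r_0|$. Hence there is $\tau>0$ such that the function is at most $\tau$ on one set of positive measure, and at least $3\tau$ on another. Define
\[
\Sigma=\bigl\{\bigl||e|^2-|e_*|^2\bigr|\geq\tau\bigr\}.
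\]
Under $\mu^0$, the vector $u_*$ is uniformly distributed for fixed $(R,r)$. Whatever the value of $|e|$, one of the two sets above gives contacts in $\Sigma$. By Lemma \ref{Lmu},
\begin{equation}\label{marg}
\int_\Sigma\Phi(R,e)\,d\mu\geq c\iint\Phi\bigl(R,e(r,u(r))\bigr)\,d\sigma(r)\,dR\qquad\text{for }\Phi\geq0.
\end{equation}
The set $\Sigma$ is invariant under exchange of the molecules. Restricting $D$ to $\Sigma$ and expanding the square gives
\begin{equation}\label{split}
D(h)\geq\Lambda(h)-\re(Kh,h),
\end{equation}
where
\[
\Lambda(h)=\frac14\int_\Sigma|g|\,|h-h'|^2\,dA,\qquad(Kh,\psi)=\frac12\int_\Sigma|g|(h_*'-h_*)\overline\psi\,dA.
\]

\noindent\textbf{II. Compactness of $K$.}

\begin{lemma}\label{LK}
$K$ is a Hilbert--Schmidt operator on $\hh$.
\end{lemma}

\begin{proof}
Following \cite{Be}, introduce for fixed $(R,R_*)$ the transition probability
\[
W(z,z_*|z',z_*')=\frac12\int_\Sigma|g|\,\delta_Z(z'-z+je)\,\delta_Z(z_*'-z_*+je_*)\,d\mu_{R,R_*},
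\]
where $\delta_Z$ is the Dirac measure on $Z$. Rename $z_*\leftrightarrows z_*'$ in the term containing $h_*'$. Then $Kh=\int(k_2-k_1)h_*M_*\,dz_*\,dR_*$, with
\[
k_1=\int W(z,z_*|z',z_*')\,dz'dz_*',\qquad k_2=\int W(z,z_*'|z',z_*)\frac{M(z_*')}{M(z_*)}\,dz'dz_*'.
\]
Clearly $0\leq k_1\leq C(|z|+|z_*|)$, which is square integrable against $MM_*$.

In $k_2$, the integral over $z'$ removes the first Dirac measure. By (\ref{ss}), the second one forces $z_*'$ and $z_*$ to agree orthogonally to $e_*$, and
\[
z_*'\cdot\hat e_*=\frac{s_*+s\sin2\theta}{\cos2\theta}.
\]
It contributes the Jacobian $1/|\cos2\theta|$. The approach speed of the pair $(z,z_*')$ is then $g/\cos2\theta$, where $g=z\cdot e+z_*\cdot e_*$. Consequently,
\[
k_2=\frac12\int_\Sigma\frac{|g|}{|\cos2\theta|}\,m_{-\sin2\theta}(s,s_*)\,d\mu_{R,R_*}.
\]
On $\Sigma$ we have $|\cos2\theta|\geq\tau/\ell^2\geq c$. The Cauchy--Schwarz inequality for $\mu_{R,R_*}$ and (\ref{meh}) give
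\[
\int k_2^2MM_*\,dz\,dz_*\,dR\,dR_*\leq C\int_\Sigma\iint(s^2+s_*^2)\,m^2_{-\sin2\theta}\,\gamma(s)\gamma(s_*)\,ds\,ds_*\,d\mu<\infty,
\]
as required.
\end{proof}

\noindent\textbf{III. Coercivity of $\Lambda$.}

\begin{lemma}\label{LLam}
$\Lambda(h)\geq c\|h-P_0h\|_+^2$ for $h\in\hh_+$.
\end{lemma}

\begin{proof}
Let $(s,t)$ be standard Gaussian variables with correlation $|\rho|\leq\rho_0<1$, and let $\mathbb E\phi(s)=0$. We claim that
\begin{equation}\label{oneD}
I:=\mathbb E\bigl(|s-t|\,|\phi(s)-\phi(t)|^2\bigr)\geq c(\rho_0)\,\mathbb E\bigl((1+|s|)|\phi(s)|^2\bigr),
\end{equation}
whenever the right side is finite. The Hermite expansion gives $\mathbb E|\phi(s)-\phi(t)|^2\geq2(1-\rho_0)\mathbb E|\phi|^2$. The conditional density of $t$ given $s$ is bounded, so the event $|s-t|\leq\eta$ contributes at most $C\eta\,\mathbb E|\phi|^2$ to this expectation. Taking $\eta$ small, we get $I\geq c\,\mathbb E|\phi|^2$. Also $\mathbb E(|s-t|\mid s)\geq c(1+|s|)$. Expanding the square in $I$, and using (\ref{meh}) for the mixed term, gives
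\[
I\geq c\,\mathbb E\bigl((1+|s|)|\phi(s)|^2\bigr)-C\,\mathbb E|\phi|^2.
\]
The two bounds imply (\ref{oneD}).

We may assume $P_0h=0$. Let $E_e$ be Gaussian integration in the direction $\hat e$. At a fixed contact, $(s,s')$ has correlation $-\cos2\theta$, which is bounded away from $\pm1$, and $|g|\geq|s-s'|$. By (\ref{oneD}) and (\ref{marg}),
\begin{equation}\label{dir}
\Lambda(h)\geq c\int_{\partial\B}\bigl\|(1+|z\cdot\hat e|)^{1/2}(h-E_eh)\bigr\|^2\,d\sigma.
\end{equation}
By Lemma \ref{LZ} and nondegeneracy, $\int\hat e\hat e^T\,d\sigma\geq c_1>0$ on $Z$. Identify the Hermite polynomials of degree $l\geq1$ in $z$ with symmetric tensors, as in \cite[Ch.\ 4]{Ja}. Then $E_e$ acts as
\[
(1-\hat e\hat e^T)^{\otimes l}\leq(1-\hat e\hat e^T)\otimes1^{\otimes(l-1)}.
\]
Therefore $\int\|h-E_eh\|^2\,d\sigma\geq c_1\|h\|^2$, and $\Lambda(h)\geq c\|h\|^2$.

Since $E_eh$ does not depend on $z\cdot\hat e$, we have $\|(1+|z\cdot\hat e|)^{1/2}E_eh\|^2\leq2\|h\|^2$. So (\ref{dir}) also holds with $h$ in place of $h-E_eh$. Finally, $\int|z\cdot\hat e|\,d\sigma\geq c_1|z|$.
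\end{proof}

\noindent\textbf{IV. Proof of (\ref{gap}).}
We have $D(h)=D(h^\perp)$. If (\ref{gap}) fails, there are $h_N$ with $Ph_N=0$, $\|h_N\|_+=1$, and $D(h_N)\to0$. Along a subsequence, $h_N\rightharpoonup h$ in $\hh_+$. Then $Ph=0$, and $D(h)=0$ by weak lower semicontinuity. Theorem \ref{T1} gives $h=0$. By Lemma \ref{LK}, $(Kh_N,h_N)\to0$. Then $\Lambda(h_N)\to0$ by (\ref{split}), which contradicts Lemma \ref{LLam}.

\medskip\noindent\textbf{V. Proof of (\ref{gap0}).}
Let $\NN=-\sum_{i\leq\delta}Y_i^2$ on $L^2(SO(3))$. Let $\NN^{-1}$ be its inverse on functions of mean zero, extended by zero on constants.

\begin{lemma}\label{LN}
For $i,i'\leq\delta$, the operators $\NN^{-1}$, $Y_i\NN^{-1}$, $Y_i\NN^{-1}Y_{i'}$, and $Y_iY_{i'}\NN^{-1}$ are bounded. If $\alpha=\alpha(R)$ has mean zero, then
\begin{equation}\label{XX}
\|X^2\NN^{-1}\alpha\|\leq C\|\alpha\|,\qquad P_0X^2\NN^{-1}\alpha=-\alpha.
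\end{equation}
\end{lemma}

\begin{proof}
For $\delta=3$ the operator $\NN$ is elliptic. For $\delta=2$, consider a vector of weight $m$ in the representation of degree $l\geq1$. On it, $J_1\NN$ equals $\nu_{lm}=l(l+1)-m^2\geq l$. The operators $J_1^{1/2}(Y_1\pm iY_2)$ shift $m$ by one, with coefficients of modulus at most $(2\nu_{lm})^{1/2}$, and $\nu_{l,m\pm1}\leq3\nu_{lm}$. The bounds follow from the Peter--Weyl theorem.

By (\ref{X}), on functions of $R$ the operator $X^2$ is $\sum w_iw_{i'}Y_iY_{i'}$ plus multiples of $w_2w_3Y_1$ and its cyclic permutations. This gives (\ref{XX}).
\end{proof}

Let $h\in\Pi\hh_+$. Subtracting $\PP h$, we may assume $\PP h=0$. Then $\alpha=Ph=P_0h$ has mean zero. As $h$ is orthogonal to the range of $X$,
\[
0=(h,X^2\NN^{-1}\alpha)=-\|\alpha\|^2+(h^\perp,X^2\NN^{-1}\alpha).
\]
So $\|\alpha\|\leq C\|h^\perp\|$. Now (\ref{gap0}) follows from (\ref{gap}) and Proposition \ref{P1}, after decreasing $\lambda$. Theorem \ref{T2} is proved.

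\section{Stability}\label{S6}

It remains to prove Theorems \ref{T3} and \ref{T4}.

\medskip\noindent\textbf{I. The linear equation.}
For $k\in\mathbb Z^3$ and a source $q\in L^2_{\rm loc}([0,\infty);\hh_-)$, consider
\begin{equation}\label{lin}
\partial_th+Th+\LL h=q,\qquad T=ik\cdot v+\varepsilon^{-1}X,\qquad h(0)\in\hh.
\end{equation}
If $\varepsilon=0$, we take $T=ik\cdot v$, replace $\LL$ by $\Pi\LL$, and work in the range of $\Pi$. If $k=0$, we assume $\PP h(0)=0$ and $\PP q=0$. Then $\PP h=0$ for all times.

The operator $T$ is skew-adjoint, and both $T$ and $\Pi$ commute with $\chi_N=\mathbf 1_{|z|\leq N}$. By Proposition \ref{P1} and (\ref{gap}),
\begin{equation}\label{gar}
\re(\LL h,h)\geq c\|h\|_+^2-C\|h\|^2.
\end{equation}
Replace $\LL$ by the bounded operator $\chi_N\LL\chi_N$, and truncate the data. By (\ref{gar}), the solutions are bounded in $L^2_{\rm loc}(\hh_+)$, and a weak limit solves (\ref{lin}).

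For any solution in $L^2_{\rm loc}(\hh_+)$, the function $\chi_Nh$ solves the free equation with the source $\chi_N(q-\LL h)\in L^2_{\rm loc}(\hh)$. The energy identity for $(\chi_N-\chi_{N'})h$ shows that $\chi_Nh\to h$ in $\hh$, locally uniformly in time. So $h$ is continuous in $\hh$. Let $B$ be self-adjoint, bounded on $\hh$ and on $\hh_+$, with bounded commutator $[T,B]$. If $\varepsilon=0$, let $B$ also commute with $\Pi$. Passing to the limit from $\chi_Nh$ gives
\begin{equation}\label{en}
\frac d{dt}(Bh,h)=([T,B]h,h)+2\re(q-\LL h,Bh).
\end{equation}
With $B=1$, this and (\ref{gar}) give uniqueness.

Write $d_0=\|Ph\|$ and $d_1=\|h^\perp\|_+$, so that $d_0+d_1$ is comparable to $\|h\|_+$. In every use of (\ref{en}), the source contributes at most $C\|q\|_-\|h\|_+$. We omit this term until (\ref{diss}). By Proposition \ref{P1} and parity, $(Gh,h)=(GPh,h^\perp)$ and
\begin{equation}\label{e1}
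\frac d{dt}\|h\|^2\leq-2\lambda d_1^2+Cd_0d_1.
\end{equation}
The last term can be removed by Onsager's correction. Indeed, $[X,\VV]=G+G^*$ and $(\LL h,\VV h)=0$. For $B=1+\varepsilon\VV$ the terms containing $G$ cancel, and only the commutator $\varepsilon[ik\cdot v,\VV]$ remains:
\begin{equation}\label{e2}
\frac d{dt}\bigl(\|h\|^2+\varepsilon(\VV h,h)\bigr)\leq-2\lambda d_1^2+C\varepsilon|k|\,\|h\|^2.
\end{equation}
This also holds for $\varepsilon=0$, where $(Gh,h)=0$.

\medskip\noindent\textbf{II. Nonzero modes.}
We use a compensating function in the sense of Kawashima \cite{Ka}. It is built from the Hilbert transform, as in the theory of positive commutators \cite{Kato}. Let $\xi=k\cdot v/|k|$, and let $p_0,p_1,p_2$ be the first orthonormal Hermite polynomials. In the variables $(v,R,w)$, let $S$ act on $\xi$ alone, by
\[
Sh(\xi)=i\sum_{l=0}^2p_l(\xi)\ \mathrm{p.v.}\!\int\frac{p_l(\xi')h(\xi')}{\xi-\xi'}\,\gamma(\xi')\,d\xi'.
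\]
After conjugation with $\gamma^{1/2}$, each term is a multiple of the Hilbert transform, multiplied on both sides by the Schwartz function $p_l\gamma^{1/2}$. Hence $S$ is self-adjoint, and $(1+|\xi|)S$ is bounded on $\hh$. So $S$ is bounded on $\hh_+$, uniformly in $k$. It commutes with the flow of $X$, with $\Pi$, and with $w\mapsto-w$.

The operator $-[i\xi,S]$ is the orthogonal projection onto the functions that are polynomials of degree at most two in $\xi$. Its range contains that of $P$, so $[T,S]\leq-|k|P$. Since $Gh$ is odd in $w$ and $SPh$ is even,
\[
|(\LL h,Sh)|=|(\LL h^\perp,Sh)+(Gh,Sh^\perp)|\leq Cd_1(d_0+d_1).
\]
As $|k|\geq1$, identity (\ref{en}) gives
\begin{equation}\label{e3}
\frac d{dt}(Sh,h)\leq-\frac{|k|}2d_0^2+Cd_1^2.
\end{equation}
Define
\[
\EE_k=\|h\|^2+\varepsilon\mathbf 1_{|k|\leq k_0}(\VV h,h)+\eta(Sh,h).
\]
First fix $\eta>0$ so small that $\eta\|S\|\leq1/4$, and $\eta C\leq\lambda$ for the constant in (\ref{e3}). By (\ref{e1})--(\ref{e3}),
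\[
\frac d{dt}\EE_k\leq-\lambda d_1^2-\frac{\eta|k|}2d_0^2+
\begin{cases}Cd_0d_1,&|k|>k_0,\\ C\varepsilon k_0(d_0+d_1)^2,&|k|\leq k_0.\end{cases}
\]
Next fix $k_0$ so large that the first error is absorbed. Then fix $\varepsilon_0$ so small that the second is absorbed for $\varepsilon\leq\varepsilon_0$, and $\varepsilon_0\|\VV\|\leq1/4$. Restoring the source, we obtain
\begin{equation}\label{diss}
\frac d{dt}\EE_k+c\|h\|_+^2\leq C\|q\|_-^2,
\end{equation}
with $\EE_k$ comparable to $\|h\|^2$, uniformly in $k\neq0$ and $\varepsilon\in[0,\varepsilon_0]$.

\medskip\noindent\textbf{III. The zero mode.}
If $\varepsilon=0$, then (\ref{diss}) holds with $\EE_0=\|h\|^2$, by (\ref{gap0}). Now let $\varepsilon>0$ be arbitrary. We adapt the correction of Dolbeault, Mouhot and Schmeiser \cite{DMS}, and put
\[
A=X\NN^{-1}(1+\varepsilon\VV)P_0,\qquad\alpha=Ph=P_0h,\qquad\beta=(1+\varepsilon\VV)\alpha.
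\]
Both $\alpha$ and $\beta$ have mean zero. By Lemma \ref{LN}, $A$ and $A^*$ are bounded from $\hh$ to $\hh_+$, and $XA$ is bounded on $\hh$. Moreover, $P_0Xh=\sum_iY_iP_0(w_ih^\perp)$, and $\VV Y_i$ is bounded. So $AX$ is bounded, $\|AXh\|\leq Cd_1$, and $AXh$ is odd in $w$. Using (\ref{XX}) and $\LL\alpha=X\VV\alpha$, we find
\begin{align*}
(XAh,h)&=-(\beta,\alpha)+O(d_0d_1),&(AXh,h)&=O(d_1^2),\\
(\LL h,Ah)&=(\VV\alpha,\beta)+O(d_0d_1),&(\LL h,A^*h)&=0.
\end{align*}
The last identity holds because $A^*h$ depends only on $R$. Hence (\ref{en}), with $B=\varepsilon(A+A^*)$, gives
\[
\frac d{dt}\,2\varepsilon\re(Ah,h)\leq-2\|\beta\|^2+Cd_1(d_0+d_1).
\]
The constants are uniform for $\varepsilon$ in bounded sets.

If $1+\varepsilon\VV$ is invertible, then $\|\beta\|\geq c_\varepsilon d_0$. Together with (\ref{e2}), this proves (\ref{diss}) for
\[
\EE_0=\|h\|^2+\varepsilon(\VV h,h)+2\eta'\varepsilon\re(Ah,h),
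\]
for all small $\eta'>0$, with constants depending on $\varepsilon$ and $\eta'$. If $\varepsilon<\varepsilon_c$ and $\eta'$ is small, then $\EE_0$ is comparable to $\|h\|^2$. For $\varepsilon\leq\varepsilon_0$ all these constants can be chosen independent of $\varepsilon$, since $\varepsilon_0\|\VV\|\leq1/4$.

\medskip\noindent\textbf{IV. Existence and uniqueness.}
For functions of $(t,x,R,z)$ and $\omega\geq0$, let
\[
\tn{h}_\omega=\sup_{t\geq0}e^{\omega t}\|h(t)\|_{\HH}+\|e^{\omega t}h\|_{L^2(\R_+;\HH_+)}.
\]
Multiply (\ref{diss}) by $e^{2\omega t}(1+|k|^2)^2$, integrate, and sum over $k$. We get $\lambda_0>0$ such that the linearized equation with source $q$ satisfies
\begin{equation}\label{est}
\tn{h}_\omega\leq C\|h_0\|_{\HH}+C\|e^{\omega t}q\|_{L^2(\R_+;\HH_-)},\qquad0\leq\omega\leq\lambda_0,
\end{equation}
uniformly in $\varepsilon\in[0,\varepsilon_0]$, provided $\int\PP h_0\,dx=\int\PP q\,dx=0$. The source $\Gamma(h_1,h_2)$ satisfies this condition, and so does $\Pi\Gamma(h_1,h_2)$. Apply (\ref{Gam}) to Fourier coefficients, as in the proof that $H^2(\mathbb T^3)$ is an algebra. This gives
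\begin{equation}\label{bil}
\|e^{\omega t}\Gamma(h_1,h_2)\|_{L^2(\R_+;\HH_-)}\leq C\tn{h_1}_\omega\tn{h_2}_\omega.
\end{equation}
For small $\eta_0$, the contraction principle yields a real solution with $\tn{h}_{\lambda_0}\leq C\|h_0\|_{\HH}$.

Let $\tilde h$ be another solution with the same datum, and let $y(t)$ be the norm $\tn{\tilde h-h}_0$ restricted to $[0,t]$. The same estimates give $y\leq y/2+Cy^2$. Since $y$ is continuous and $y(0)=0$, it vanishes identically.

\medskip\noindent\textbf{V. Positivity.}
We use the cancellation known from weighted $L^1$ uniqueness proofs, cf.\ \cite{DB}. Since $\HH\subset L^\infty(\mathbb T^3;\hh)$, every moment $\int|f|(1+|z|)^l\,dR\,dz$ is bounded in $(t,x)$. So all integrals below converge. Write $f=f^+-f^-$ and $\varpi=1+|z|^2$. Along the free motion, $f^-$ has the derivative $-\mathbf 1_{f<0}Q(f,f)$. If $\varepsilon=0$, then $Q$ is replaced by $\Pi Q$, but $\Pi$ disappears on integration because $\varpi\mathbf 1_{f<0}$ is invariant. Now use
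\[
-f'f_*'\leq(f^-)'(f^+)_*'+(f^+)'(f^-)_*',\qquad\varpi'+\varpi_*'=\varpi+\varpi_*.
\]
Integrating over all variables, with the measure $\mu$ on contacts, we get
\begin{align*}
\frac d{dt}\int f^-\varpi&\leq\int g_+f^-\bigl(f_*^+(\varpi+\varpi_*)-f_*\varpi\bigr)\\
&=\int g_+f^-\bigl(f_*^+\varpi_*+f_*^-\varpi\bigr)=\int g_+f^-|f_*|\varpi_*\leq C\int f^-\varpi.
\end{align*}
The second equality follows by exchanging the molecules. By Gronwall's lemma, $f^-=0$.

For solutions independent of $x$, only the zero mode occurs. Steps III--V therefore also prove Theorem \ref{T4}(i).

\medskip\noindent\textbf{VI. The limit $\varepsilon\to0$.}
Let $h_0=\Pi h_0$. The function $h^0$ solves (\ref{LBE}) with the additional source
\[
q_0=(1-\Pi)\bigl(\LL h^0-\Gamma(h^0,h^0)\bigr)\in L^2(\R_+;\HH_-).
\]
By the mean ergodic theorem, the range of $X$ is dense in $\ker\Pi$. So for each $\vartheta>0$ there is $\psi$ with $\|q_0-X\psi\|_{L^2(\R_+;\HH_-)}\leq\vartheta$, of the following form. It is a finite sum of terms $a(t)e^{ik\cdot x}\phi$, where $a\in C_c^\infty(0,\infty)$, and $\phi$ lies in the domain of $X$, vanishes for large $|z|$, and satisfies $\Pi\phi=0$.

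The function $h^\varepsilon-h^0+\varepsilon\psi$ vanishes initially and solves the linearized equation with source
\[
\Gamma(h^\varepsilon+h^0,h^\varepsilon-h^0)+(X\psi-q_0)+\varepsilon(\partial_t+v\cdot\nabla_x+\LL)\psi.
\]
Each term satisfies the moment condition in (\ref{est}). For small $\eta_0$, estimates (\ref{est}) and (\ref{bil}) give
\[
\tn{h^\varepsilon-h^0}_0\leq\tfrac12\tn{h^\varepsilon-h^0}_0+C\vartheta+C_\psi\varepsilon.
\]
Let $\varepsilon\to0$ and then $\vartheta\to0$. Theorem \ref{T3} is proved.

\medskip\noindent\textbf{VII. Instability.}
Let $\varepsilon$ be as in Theorem \ref{T4}(ii), and allow constants to depend on it. By (\ref{gar}), (\ref{Gam}), and the contraction principle, there is $\eta_1>0$ such that every datum of norm at most $\eta_1$ has a solution on a time interval of length one. Decrease $\eta_1$ if necessary. Since $|\EE_0|\leq C\|h\|^2$, Step III with $q=\Gamma(h,h)$ gives
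\[
\frac d{dt}\EE_0\leq-c\|h\|_+^2+C\|h\|^2\|h\|_+^2\leq-c'|\EE_0|\qquad\text{as long as }\|h\|\leq\eta_1.
\]
Let $h_0$ be a small nonzero multiple of a real eigenfunction of $\VV$ with eigenvalue below $-1/\varepsilon$. This is a bounded function of $R$. It has mean zero, because the constants belong to a positive eigenvalue. So $h_0$ is admissible. By parity, $(Ah_0,h_0)=0$, and hence $\EE_0(0)<0$.

If $\|h(t)\|$ never reached $\eta_1$, the solution would be global, and $-\EE_0$ would grow exponentially. This contradicts $|\EE_0|\leq C\eta_1^2$, and Theorem \ref{T4} is proved.

\begin{thebibliography}{99}\small

\bibitem{AEFM} M. P. Allen, G. T. Evans, D. Frenkel and B. M. Mulder, Hard convex body fluids, \emph{Adv. Chem. Phys.}, \textbf{86} (1993), 1--166.

\bibitem{AL} R. Alonso and Z. Li, Well-posedness and time-asymptotic of Boltzmann equations for monatomic and polyatomic mixtures, arXiv:2511.15185.

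\bibitem{Be} N. Bernhoff, Linearized Boltzmann collision operator: II. Polyatomic molecules modeled by a continuous internal energy variable, arXiv:2201.01377.

\bibitem{BBCG} N. Bernhoff, L. Boudin, M. \v{C}oli\'c and B. Grec, Compactness of linearized Boltzmann operators for polyatomic gases, arXiv:2407.11452.

\bibitem{BST} S. Brull, M. Shahine and P. Thieullen, Fredholm property of the linearized Boltzmann operator for a polyatomic single gas model, \emph{Kinet. Relat. Models}, \textbf{17} (2024).

\bibitem{CFMZ} J. A. Carrillo, P. E. Farrell, A. Medaglia and U. Zerbinati, A kinetic theory approach to ordered fluids, arXiv:2508.10744.

\bibitem{CL} C. Cercignani and M. Lampis, On the H-theorem for polyatomic gases, \emph{J. Stat. Phys.}, \textbf{26} (1981), 795--801.

\bibitem{Cu} C. F. Curtiss, Kinetic theory of nonspherical molecules, \emph{J. Chem. Phys.}, \textbf{24} (1956), 225.

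\bibitem{CD} C. F. Curtiss and J. S. Dahler, Kinetic theory of nonspherical molecules. V, \emph{J. Chem. Phys.}, \textbf{38} (1963), 2352.

\bibitem{DB} G. Di Blasio, Differentiability of spatially homogeneous solutions of the Boltzmann equation in the non Maxwellian case, \emph{Comm. Math. Phys.}, \textbf{38} (1974), 331--340.

\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, \emph{Trans. Amer. Math. Soc.}, \textbf{367} (2015), 3807--3828.

\bibitem{DL} R. Duan and Z. Li, Global bounded solutions to the Boltzmann equation for a polyatomic gas, arXiv:2210.05191.

\bibitem{FRZ} P. E. Farrell, G. Russo and U. Zerbinati, Kinetic derivation of an inviscid compressible Leslie--Ericksen equation for rarified calamitic gases, arXiv:2312.15210.

\bibitem{Grad} H. Grad, Asymptotic theory of the Boltzmann equation II, in \emph{Rarefied Gas Dynamics}, Vol.\ I, Academic Press, 1963, 26--59.

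\bibitem{Ja} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{KA} Yu. Kagan and A. M. Afanas'ev, On the kinetic theory of gases with rotational degrees of freedom, \emph{Sov. Phys. JETP}, \textbf{14} (1962), 1096.

\bibitem{Kato} T. Kato, Smooth operators and commutators, \emph{Studia Math.}, \textbf{31} (1968), 535--546.

\bibitem{Ka} S. Kawashima, The Boltzmann equation and thirteen moments, \emph{Japan J. Appl. Math.}, \textbf{7} (1990), 301--320.

\bibitem{KS} G. Ko and S. Son, Global stability of the Boltzmann equation for a polyatomic gas with initial data allowing large oscillations, arXiv:2407.13192.

\bibitem{Kogan} M. N. Kogan, \emph{Rarefied Gas Dynamics}, Plenum Press, 1969.

\bibitem{On} L. Onsager, The effects of shape on the interaction of colloidal particles, \emph{Ann. N. Y. Acad. Sci.}, \textbf{51} (1949), 627--659.

\bibitem{SW} L. Saint-Raymond and M. Wilkinson, On collision invariants for linear scattering, \emph{Comm. Pure Appl. Math.}, \textbf{71} (2018), 1494--1534.

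\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd edition, Cambridge University Press, 2014.

\bibitem{Ukai} S. Ukai, On the existence of global solutions of mixed problem for non-linear Boltzmann equation, \emph{Proc. Japan Acad.}, \textbf{50} (1974), 179--184.

\bibitem{Wi} M. Wilkinson, A Lie algebra-theoretic approach to characterisation of collision invariants of the Boltzmann equation for general convex particles, arXiv:2110.10558.

\end{thebibliography}

\end{document}
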